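\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\rd}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfP}{\mathsf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
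\newcommand{\pfstep}[1]{\vskip.5em\noindent{\it #1}.}

\begin{document}

\title[Dispersion for the Chern-Simons-Higgs equations]{Dispersion of finite energy solutions of the massive Chern-Simons-Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selberg-Tesfahun and Oh showed that the abelian Chern-Simons-Higgs system is globally well-posed in the energy space. We study the long time behavior of these solutions when the mass is positive. If the potential is defocusing or zero, we prove that \emph{every} finite energy solution disperses: the Higgs field and the Coulomb gauge potential tend to zero in $L^p_x$ for $2<p<\infty$. No smallness, symmetry or spatial decay of the data is assumed. For potentials with a focusing part, such as the self-dual one, the same holds below an explicit energy threshold, which is sharp for the quartic potential. For potentials with non-negative coefficients we also obtain the global bound $\nrm{\phi}_{L^q_tL^4_x}\lesssim E^{1/2}$, $q>8$, where $E$ is the energy. The main tool is an interaction Morawetz estimate for relativistic fields.
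\end{abstract}
\maketitle

\section{Introduction}
On $\R^{1+2}$ with the metric $\eta=\mathrm{diag}(-1,1,1)$, we consider the \emph{abelian Chern-Simons-Higgs system}
\begin{equation}\label{CSH}\tag{CSH}
\left\{\begin{aligned}
F_{\mu\nu}&=\epsilon_{\mu\nu\alpha}J^\alpha,\qquad J^\alpha:=\Im(\phi\overline{\D^\alpha\phi}),\\
\D^\mu\D_\mu\phi&=m\phi+V'(|\phi|^2)\phi .
\end{aligned}\right.
\end{equation}
The unknowns are a complex scalar field $\phi$ and a real 1-form $A$. We write $F=dA$ and $\D_\mu=\rd_\mu-iA_\mu$, and $\epsilon$ is totally antisymmetric with $\epsilon_{012}=1$. The potential $V$ is a real polynomial with $V(0)=V'(0)=0$; a linear term would only change the mass. This paper concerns the massive case $m>0$. After rescaling, \emph{we assume throughout that $m=1$}.

We show that all finite energy solutions of \eqref{CSH} decay as $t\to\pm\infty$ when $V$ is defocusing, and that those below a ground state threshold do so when $V$ has a focusing part. The precise statements are in \S\ref{ss:main}.

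The model goes back to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. Chae-Choe \cite{CC} constructed global smooth solutions. Global well-posedness in the energy space is due to Selberg-Tesfahun \cite{ST} in the Lorenz gauge and to Oh \cite{Oh} in the Coulomb gauge; see also \cite{HO}. These proofs iterate a local theory and give no decay. Chae-Oh \cite{CO} proved decay for small, smooth, compactly supported data in the massive case. For $m=0$, Wei-Yang \cite{WY} proved decay for large data of finite conformal energy. The conformal multiplier gives no decay when $m>0$, and we know of no earlier decay theorem for general large solutions in that case.

The basic difficulty is that the Chern-Simons interaction is long range and is critical at low frequencies, the non-relativistic limit of \eqref{CSH} being a mass-critical Chern-Simons-Schr\"odinger system. It is therefore natural to look for a gauge invariant a priori estimate. For Schr\"odinger equations such estimates come from the interaction Morawetz inequality of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}, whose planar versions are due to Colliander-Grillakis-Tzirakis \cite{CGT1,CGT2} and Planchon-Vega \cite{PV}. Visciglia \cite{Vi} used inequalities of this type to prove $L^p$ decay. We are not aware of an analogue for Klein-Gordon equations in the plane.

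There are two obstacles to such an analogue. The first is that the stress-energy tensor has no sign, because it contains the oscillating term $-\frac14\eta^{\mu\nu}\Box|\phi|^2$. We average the tensor in \emph{space and time} at a large scale $R$. This preserves the conservation law and gains a factor $R^{-2}$ in the bad term. If $e_R$ is the averaged energy density, then
\[
\cI_R(t)=\frac12\iint|x-y|\,e_R(t,x)\,e_R(t,y)\,dx\,dy
\]
is, for defocusing $V$, convex in $t$ up to an error $O(R^{-3})$ in its second derivative.

The second obstacle is that this error accumulates over long times. We deal with it by letting the scale grow with the distance from the times at which the solution concentrates. Each concentration then contributes a gain of order $R^{-1}$, and an error of the same order. We break this tie in two ways. A pigeonhole argument gives decay in the full range below the threshold. For potentials with non-negative coefficients, we show that the leading part of the error has a favorable sign, and that the rest is $O(R^{-5})$. This gives global space-time bounds.

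Real solutions of the nonlinear Klein-Gordon equation solve \eqref{CSH} with $A=0$. For these, scattering is known for pure powers by Nakanishi \cite{Na}, Ibrahim-Masmoudi-Nakanishi \cite{IMN} and, in the cubic case, Killip-Stovall-Visan \cite{KSV}. Our threshold is the one in \cite{KSV}. Those proofs rely on a global perturbation theory, which we do not use. The use of a logarithmic Morawetz weight together with local rest frames and the sharp Gagliardo-Nirenberg inequality is borrowed from Dodson-Murphy \cite{DM}. Space-time estimates for positive divergence-free tensors are also the subject of Serre's work \cite{Se} on gas dynamics.

\subsection{Basic properties of \eqref{CSH}}
Put $\rho=|\phi|^2$ and $S^{\mu\nu}=\Re(\D^\mu\phi\overline{\D^\nu\phi})$. The stress-energy tensor is
\[
T^{\mu\nu}=S^{\mu\nu}-\tfrac12\eta^{\mu\nu}\big(S^\alpha{}_\alpha+\rho+V(\rho)\big).
\]
For smooth solutions, the equation for $\phi$ and $[\D_\mu,\D_\nu]=-iF_{\mu\nu}$ give
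\begin{equation}\label{divT}
\rd^\mu T_{\mu\nu}=F_{\mu\nu}J^\mu=\epsilon_{\mu\nu\alpha}J^\mu J^\alpha=0 .
\end{equation}
In particular, the energy
\[
E=\int T^{00}dx=\frac12\int\sum_{\mu=0}^2|\D_\mu\phi|^2+\rho+V(\rho)\,dx
\]
is conserved. With $\Box=-\rd_t^2+\Delta$, we also have
\begin{equation}\label{boxrho}
\tfrac12\Box\rho=S^\alpha{}_\alpha+\rho+\rho V'(\rho).
\end{equation}
Hence
\begin{equation}\label{Tform}
T^{\mu\nu}=S^{\mu\nu}+\eta^{\mu\nu}\big(\tfrac12G(\rho)-\tfrac14\Box\rho\big),\qquad G(s):=sV'(s)-V(s).
\end{equation}
We call $V$ \emph{defocusing} if $G\ge0$ on $[0,\infty)$.

In the Coulomb gauge $\rd^jA_j=0$ we have $A_\mu=\Delta^{-1}\rd^jF_{j\mu}$, and a solution is determined by
\[
(\phi,\D_t\phi)|_{t=0}=(f,g)\in H^1_x\times L^2_x .
\]
By a \emph{finite energy solution} we mean the Coulomb gauge solution with such data constructed in \cite{Oh}; see Theorem \ref{thm:Oh}.

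\subsection{Main results}\label{ss:main}
Let $Q$ be the positive radial solution in $H^1(\R^2)$ of $\Delta Q-Q+Q^3=0$, and set $M_*=\nrm{Q}_{L^2}^2$.

\begin{theorem}[Dispersion]\label{thm:decay}
Suppose that, for some $\lambda\ge0$,
\begin{equation}\label{hypV}
sV'(s)-V(s)\ge-\tfrac\lambda2s^2\qquad\text{for all }s\ge0 .
\end{equation}
Let $(f,g)\in H^1_x\times L^2_x$ satisfy
\begin{equation}\label{hypdata}
2\lambda E<M_*,\qquad\lambda\nrm{f}_{L^2_x}^2<M_* .
\end{equation}
Then the finite energy solution with data $(f,g)$ is global, and
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\big(\nrm{\phi(t)}_{L^p_x}+\nrm{A(t)}_{L^p_x}\big)=0\qquad\text{for }2<p<\infty .
\end{equation}
Moreover, if $2\lambda E\le(1-\delta)M_*$ with $0<\delta<1$, then for every $\varepsilon>0$ the set $\{t:\nrm{\phi(t)}_{L^4_x}^4>\varepsilon E^2\}$ can be covered by a number of unit intervals that depends only on $\varepsilon$ and $\delta$.
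\end{theorem}

For a defocusing potential, and in particular for $V=0$, we may take $\lambda=0$. The theorem then applies to all finite energy data.

\begin{remark}
The energy threshold is sharp for $V(s)=-\frac\lambda2s^2$. Indeed, $(A,\phi)=(0,\lambda^{-1/2}Q)$ is a static solution with $2\lambda E=\lambda\nrm{f}^2_{L^2_x}=M_*$. Its Lorentz boosts with small non-zero velocity do not decay, satisfy the second condition in \eqref{hypdata}, and have energy arbitrarily close to the threshold.

Every $V$ with positive leading coefficient satisfies \eqref{hypV} for some $\lambda$. For potentials of the self-dual form $s+V(s)=s(1-\beta s)^2$, one can take $\lambda=4\beta$. In the self-dual model some restriction on the data is necessary because of the non-topological solitons \cite{SY}, but we do not claim that ours is optimal there.
\end{remark}

Our second theorem is quantitative.

\begin{theorem}[Global space-time bounds]\label{thm:bounds}
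Suppose that $V$ has non-negative coefficients. There is a constant $C$, depending only on $\deg V$, with the following property. For every finite energy solution, every $R\ge1$ and any $N$ disjoint intervals $I_1,\dots,I_N$ of length $R$,
\begin{equation}\label{master}
\sum_{n=1}^N\Big(\int_{I_n}\nrm{\phi(t)}_{L^4_x}^4dt+\sup_{t\in I_n}\nrm{\phi(t)}_{L^4_x}^4\Big)\le CE^2\Big(R+\frac NR\Big).
\end{equation}
Consequently, for every bounded interval $I$ and every $q>8$,
\begin{gather}
\nrm{\phi}^4_{L^4(I\times\R^2)}\lesssim E^2|I|^{1/3},\label{third}\\
\nrm{\phi}_{L^q_t(\R;L^4_x)}\lesssim_qE^{1/2},\qquad\nrm{A}_{L^q_t(\R;L^4_x)}\lesssim_qE .\label{Lq}
\end{gather}
\end{theorem}

The bound for $\phi$ in \eqref{Lq} is linear in the energy norm, as for free waves. Estimate \eqref{third} is the relativistic counterpart of the estimate of \cite{CGT1}.

As a consequence of decay, the interaction switches off in the energy norm. Let $U(t)$ be the group of $\Box\phi=\phi$ acting on $H^1_x\times L^2_x$.

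\begin{corollary}\label{cor:free}
Under the hypotheses of Theorem \ref{thm:decay}, the pair $\Phi=(\phi,\D_t\phi)$ satisfies, for every $L>0$,
\[
\lim_{t\to\pm\infty}\ \sup_{|s|\le L}\nrm{\Phi(t+s)-U(s)\Phi(t)}_{H^1_x\times L^2_x}=0 .
\]
\end{corollary}

\begin{remark}
We do not prove scattering, that is, convergence of $U(-t)\Phi(t)$. Nor do we expect the range $q>8$ to be optimal; the Schr\"odinger theory suggests at least $q\ge6$.
\end{remark}

\begin{remark}
For the regular solutions defined in \S\ref{ss:regular}, our estimates for $\phi$ use only \eqref{divT}, \eqref{boxrho} and the diamagnetic inequality. They therefore also hold for regular solutions of the non-abelian system with a potential $V(|\phi|^2)$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{s:prelim} reduces matters to smooth solutions and introduces the space-time averages. In Section \ref{s:tensor} we define the pressure of the averaged tensor and show that it controls the $L^4$ norm of $\phi$. Section \ref{s:inter} contains the interaction Morawetz estimates. The main results are deduced in Section \ref{s:proofs}.

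\section{Preliminaries}\label{s:prelim}
\subsection{Notations}
\begin{itemize}
\item Greek indices take the values $0,1,2$ and Latin indices the values $1,2$. Repeated indices are summed.
\item Points of $\R^{1+2}$ are written $z=(t,x)$. The space-time gradient is $\rd$ and the spatial gradient is $\nabla$. We abbreviate $\nrm{\cdot}_{L^p_x}$ to $\nrm{\cdot}_p$.
\item We fix $\delta\in(0,1)$ with $2\lambda E\le(1-\delta)M_*$, taking $\delta=1/2$ if $\lambda=0$. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\sim$ depend only on $\delta$.
\item For $u\in\R^2$ we put $X^u_i=\D_i\phi+u_i\D_t\phi$.
\item A \emph{plane of slope $u$}, where $|u|<1$, is a set $\Pi=\{t=s+u\cdot x\}$ with $s\in\R$. We parametrize it by $x$, and $\int_\Pi$ denotes integration with respect to $dx$.
\end{itemize}

\subsection{Basic inequalities}
We use the Gagliardo-Nirenberg inequalities on $\R^2$,
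\begin{equation}\label{GN}
\nrm{\varphi}_4^4\le\frac2{M_*}\nrm{\varphi}_2^2\nrm{\nabla\varphi}_2^2,\qquad\nrm{\varphi}_6^3\lesssim\nrm{\varphi}_2\nrm{\nabla\varphi}_2^2 .
\end{equation}
The sharp constant in the first is due to Weinstein \cite{We}. We also use the diamagnetic inequality $|Y^\mu\rd_\mu|\phi||\le|Y^\mu\D_\mu\phi|$, valid for real vectors $Y$. It shows that the restriction $\varphi$ of $|\phi|$ to a plane of slope $u$ satisfies $|\nabla\varphi|\le|X^u|$. Finally, in the Coulomb gauge the Hardy-Littlewood-Sobolev inequality gives
\begin{equation}\label{HLS}
\nrm{A}_p\lesssim_p\nrm{F}_{2p/(p+2)}\lesssim\nrm{\phi}_p\nrm{\D\phi}_2,\qquad2<p<\infty .
\end{equation}

\subsection{Local theory and regular solutions}\label{ss:regular}
The following is the case $\gamma=1$ of \cite[Theorem 1.4]{Oh}. Here $P_k$ are the spatial Littlewood-Paley projections, and \eqref{Str} is part of the $S^1\times S^0$ bound stated there.

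\begin{theorem}[Oh]\label{thm:Oh}
For any polynomial $V$, the system \eqref{CSH} in the Coulomb gauge is locally well-posed for $(f,g)\in H^1_x\times L^2_x$, with continuous dependence on the data and persistence of regularity. On the interval of existence $I$,
\begin{equation}\label{Str}
2^{k}\nrm{P_k\phi}_{L^4_t(I;L^\infty_x)}+\nrm{P_k\D_t\phi}_{L^4_t(I;L^\infty_x)}\lesssim2^{3k/4}\qquad(k\ge0).
\end{equation}
The length of $I$ and the constant depend only on $V$ and on a bound for the norm of the data.
\end{theorem}

Assume \eqref{hypV} and \eqref{hypdata}. Since $(V/s)'=G/s^2$, we have $V(s)\ge-\frac\lambda2s^2$. Thus
\[
V_+:=V(\rho)+\tfrac\lambda2\rho^2\ge0,\qquad 2T^{00}=\mathfrak e-\tfrac\lambda2\rho^2,\qquad\text{where }\ \mathfrak e:=\sum_\mu|\D_\mu\phi|^2+\rho+V_+ .
\]
If $\lambda\nrm{\phi(t)}_2^2\le M_*$, then \eqref{GN} gives $\nrm{\phi(t)}_2^2\le2E$, and so $\lambda\nrm{\phi(t)}_2^2\le(1-\delta)M_*$. By continuity this holds as long as the solution exists. Using \eqref{GN} again,
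\begin{equation}\label{energy}
\int\mathfrak e+|T^{0\mu}|\,dx\lesssim E,\qquad\nrm{\phi(t)}_p\lesssim_pE^{1/2}\quad(2\le p<\infty).
\end{equation}
By \eqref{HLS} with $p=4$, the norm $\nrm{A\phi}_2$ stays bounded. Hence so does the $H^1_x\times L^2_x$ norm of $(\phi,\D_t\phi)$, and the solution is global.

We call a solution \emph{regular} if it is smooth on $\R^{1+2}$, $\phi\not\equiv0$, and $\phi$ is supported in a set $\{|x|\le C+|t|\}$. Non-zero data in $C^\infty_c$ satisfying \eqref{hypdata} give regular solutions, by persistence of regularity and finite speed of propagation for the equation for $\phi$. By Theorem \ref{thm:Oh}, a finite energy solution satisfying \eqref{hypdata} is a limit of regular ones in $H^1_x\times L^2_x$, locally uniformly in time, and the energies converge.

\emph{From here to the end of Section \ref{s:inter}, we consider a regular solution satisfying \eqref{hypV} and \eqref{hypdata}.}

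The density of the energy flux through a plane of slope $u$ is
\begin{equation}\label{flux}
T^{00}-u_iT^{0i}=\tfrac12\big(|X^u|^2+(1-|u|^2)|\D_t\phi|^2+\rho+V_+-\tfrac\lambda2\rho^2\big).
\end{equation}

\begin{lemma}\label{lem:mass}
On every plane $\Pi$ of slope $|u|<1$ we have $\int_\Pi\rho\le2E$.
\end{lemma}
\begin{proof}
The plane meets the support of $\phi$ in a compact set. By \eqref{divT}, the integral of \eqref{flux} over $\Pi$ equals $E$. If $\lambda\int_\Pi\rho\le M_*$, then \eqref{GN} gives $\int_\Pi\rho\le2E$, so that $\lambda\int_\Pi\rho\le(1-\delta)M_*$. The hypothesis holds on $\{t=0\}$, and the lemma follows by continuity in $(s,u)$.
\end{proof}

\subsection{Space-time averages}
Let $\theta(t)=c_1(1+t^2)^{-2}$ and $K(x)=c_2(1+|x|^2)^{-2}$, normalized to have integral one on $\R$ and $\R^2$ respectively. For $R\ge1$ put
\[
\theta_R(t)=R^{-1}\theta(t/R),\qquad K_R(x)=R^{-2}K(x/R),\qquad\cK_R(t,x)=\theta_R(t)K_R(x).
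\]
We write $\av{\varphi}=\cK_R*\varphi$ for the space-time convolution, suppressing $R$. The kernels satisfy
\begin{equation}\label{kernel}
|\rd^n\cK_R|\lesssim_nR^{-n}\cK_R,\quad K_R*K_R\lesssim K_R,\quad\theta_R*\theta_R\lesssim\theta_R,\quad\int|z|\cK_R\,dz\lesssim R .
\end{equation}
We will use the following consequences without comment. First, $|\rd^n\av\varphi|\lesssim_nR^{-n}\av{|\varphi|}$. In particular, the average of a non-negative function changes by a bounded factor over a distance $O(R)$. Second, if $\sup_t\nrm{\varphi(t)}_1\lesssim E$, then at each time
\[
\nrm{\av\varphi}_1\lesssim E,\qquad\nrm{\av\varphi}_2\lesssim E/R,\qquad\nrm{|x|^{-1}*\av{|\varphi|}}_\infty\lesssim E/R .
\]

\section{Estimates for the averaged stress-energy tensor}\label{s:tensor}
In \S\ref{ss:structure} we show that the averaged energy density is coercive. In \S\ref{ss:L4} we estimate $\nrm{\phi}_4$ in terms of the pressure.

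\subsection{Structure of the averaged tensor}\label{ss:structure}
Define
\[
\cT^{\mu\nu}=\av{T^{\mu\nu}},\qquad e=\cT^{00},\qquad r=\av\rho,\qquad w=\tfrac14\Box r-\tfrac12\av{G(\rho)} .
\]
By \eqref{divT} and \eqref{Tform},
\begin{equation}\label{avT}
\rd_\mu\cT^{\mu\nu}=0,\qquad\cT^{\mu\nu}=\av{S^{\mu\nu}}-\eta^{\mu\nu}w .
\end{equation}

\begin{lemma}[Local coercivity]\label{lem:coercive}
There is $R_0=R_0(\delta)$ such that the following holds for $R\ge R_0$. Let $\Pi$ be a plane of slope $u$, let $z_0\in\R^{1+2}$ and put $\cK=\cK_R(z_0-\cdot)$. Then
\begin{align}
\frac\lambda2\int_\Pi\cK\rho^2&\le\Big(1-\frac\delta2\Big)\int_\Pi\cK|X^u|^2+\frac C{R^2}\int_\Pi\cK\rho,\label{WGN}\\
\int_\Pi\cK(T^{00}-u_iT^{0i})&\ge\frac\delta4\int_\Pi\cK\big(|X^u|^2+(1-|u|^2)|\D_t\phi|^2+\rho+V_+\big).\label{coer}
\end{align}
Moreover, at every point,
\begin{equation}\label{DEC}
e\sim\av{\mathfrak e},\qquad\av{|T^{0\mu}|}\lesssim e,\qquad|(\cT^{01},\cT^{02})|<e .
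\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be the restriction of $|\phi|$ to $\Pi$. For small $\varepsilon>0$, choose a non-zero smooth function $0\le\chi\le1$, supported in the unit disc, with $\int\chi^4\ge(1-\varepsilon)\int\chi^2$. Put $\chi_y=\chi((\cdot-y)/(\varepsilon R))$. By \eqref{GN} and Lemma \ref{lem:mass},
\[
\frac\lambda2\int\chi_y^4\varphi^4\le(1-\delta)\int|\nabla(\chi_y\varphi)|^2\le(1-\delta)(1+\varepsilon)\int_\Pi\chi_y^2|X^u|^2+C_\varepsilon\int|\nabla\chi_y|^2\varphi^2 .
\]
Regard $\cK|_\Pi$ as a function of $x$. On the support of $\chi_y$ it equals $(1+O(\varepsilon))\cK(y)$. Multiplying by $\cK(y)$, integrating in $y$ and taking $\varepsilon$ small in terms of $\delta$, we obtain \eqref{WGN}. Together with \eqref{flux}, this gives \eqref{coer} for large $R$.

Integrating \eqref{WGN} and \eqref{coer} over all planes of slope $u$ gives the same inequalities for the averages at $z_0$. The case $u=0$ yields the first two assertions in \eqref{DEC}. The third follows since $e-u_i\cT^{0i}\ge\delta r/4>0$ for all $|u|<1$.
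\end{proof}

From now on $R\ge R_0$. We define the \emph{pressure} $\sfp$ and the \emph{Morawetz density} $\cM_R$ by
\[
\sfp(z)=\inf_{|u|<1}\av{|X^u|^2}(z),\qquad\cM_R(t)=R\int(e\,\sfp)(t,x)\,dx .
\]
The functions $e$, $\sfp$ and $\cM_R$ are non-negative and change by a bounded factor over a distance $O(R)$.

\subsection{Control of the $L^4$ norm}\label{ss:L4}
\begin{lemma}\label{lem:L4}
For every $t_0\in\R$,
\begin{equation}\label{L4}
\int_{|t-t_0|\le R}\nrm{\phi(t)}_4^4\,dt+\sup_{|t-t_0|\le R}\nrm{\phi(t)}_4^4\lesssim R^2\cM_R(t_0)+\frac{E^2}R .
\end{equation}
\end{lemma}
\begin{proof}
Fix $z_0=(t_0,x_0)$ and $|u|<1$, and let $\cK=\cK_R(z_0-\cdot)$ and $\Pi_s=\{t=s+u\cdot x\}$. By the divergence theorem and \eqref{DEC},
\begin{equation}\label{localflux}
\int_{\Pi_s}\cK(T^{00}-u_iT^{0i})=\int_{t<s+u\cdot x}T^{0\mu}\rd_\mu\cK\,dz\lesssim R^{-1}e(z_0).
\end{equation}
Fix a non-negative $\chi\in C_c^\infty(\R^{1+2})$ equal to one where $|t|\le1$ and $|x|\le1$. Put
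\[
\varphi(z)=\chi\Big(\frac{z-z_0}R\Big)|\phi(z)|,\qquad Y=\rd_t+u\cdot\nabla ,
\]
and denote restriction to $\Pi_s$ by a subscript $s$. On the support of $\varphi$ we have $\cK\gtrsim R^{-3}$. Also
\[
\D_t\phi+u_i\D_i\phi=u_iX^u_i+(1-|u|^2)\D_t\phi .
\]
Hence \eqref{coer}, \eqref{localflux} and the diamagnetic inequality give
\[
\nrm{\varphi_s}_2^2+\nrm{(Y\varphi)_s}_2^2\lesssim R^2e(z_0)\qquad\text{for all }s .
\]
Since $\frac d{dt}\int\varphi^4dx=\int Y(\varphi^4)\,dx$, we obtain from \eqref{GN} that
\begin{align*}
\int\varphi^4dz+\sup_t\int\varphi^4dx
&\le\int\nrm{\varphi_s}_4^4+4\nrm{\varphi_s}_6^3\nrm{(Y\varphi)_s}_2\,ds\\
&\lesssim R^2e(z_0)\int\nrm{\nabla\varphi_s}_2^2\,ds\\
&\lesssim R^5e(z_0)\big(\av{|X^u|^2}+R^{-2}r\big)(z_0).
\end{align*}
Now take the infimum over $u$, integrate in $x_0$ and divide by $R^2$. Since $\int er\,dx\lesssim E^2R^{-2}$, the result is \eqref{L4}.
\end{proof}

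Let $\omega_R(t)=\int\av{\rho^2}dx$. This is the convolution of $\nrm{\phi(\cdot)}_4^4$ with $\theta_R$. Convolving \eqref{L4} with $\theta_R$ gives
\begin{equation}\label{omega}
\omega_R\lesssim R\,\theta_R*\cM_R+E^2R^{-2}.
\end{equation}

\section{Estimates for the interaction functional}\label{s:inter}
In \S\ref{ss:functional} we define the functional and explain how to combine estimates at different scales. The estimates at a single scale needed for Theorems \ref{thm:decay} and \ref{thm:bounds} are proved in \S\ref{ss:threshold} and \S\ref{ss:improved}, respectively.

\subsection{Structure of the interaction functional}\label{ss:functional}
Let $a$ be an even convex function on $\R^2$ such that $|\nabla^2a|\lesssim|x|^{-1}$ and $a(x)-a_\infty|x|$ is bounded for some $a_\infty>0$. Put $a_R(x)=Ra(x/R)$ and
\[
\cI_R(t)=\frac12\iint a_R(x-y)\,e(t,x)\,e(t,y)\,dx\,dy .
\]
This is finite because the solution is regular and $\cK_R$ has a finite first moment.

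\begin{lemma}\label{lem:I}
We have
\begin{equation}\label{virial}
\cI_R''=\iint\rd_i\rd_ja_R(x-y)\big(\cT^{ij}(x)e(y)-\cT^{0i}(x)\cT^{0j}(y)\big)dx\,dy .
\end{equation}
Moreover, with constants depending on $a$,
\begin{equation}\label{Ibounds}
|\cI_R'|\lesssim E^2,\qquad|\cI_R-\cI_{2R}|\lesssim RE^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{avT}, $\cI_R'=\iint\rd_ia_R(x-y)\cT^{0i}(x)e(y)\,dx\,dy$. This gives the first bound, and another differentiation gives \eqref{virial}.

If $\psi$ is 1-Lipschitz on $\R^2$, then $|\frac d{dt}\int\psi T^{00}dx|\lesssim E$ by \eqref{divT} and \eqref{energy}. Thus translating $T^{00}$ by $z\in\R^{1+2}$ changes $\int\psi T^{00}dx$ by $O(|z|E)$. By \eqref{kernel},
\[
\Big|\int\psi\,(e-T^{00})\,dx\Big|\lesssim RE .
\]
The function $|\cdot|*(e+T^{00})$ has Lipschitz constant $O(E)$. Therefore $\cI_R$ differs by $O(RE^2)$ from $\frac12a_\infty\iint|x-y|T^{00}(x)T^{00}(y)\,dx\,dy$, which does not depend on $R$.
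\end{proof}

For $Z\subset\R$ we write $Z_\ell=\{t:\dist(t,Z)\le\ell\}$. In the next lemma, the error at scale $L$ is integrated only near $Z$.

\begin{lemma}[Passage through the scales]\label{lem:scales}
Suppose that for each $L\in\{R,2R,4R,\dots\}$ there are functions $H_L$, $b_L$ and $\beta_L\ge0$ of $t$ with
\begin{gather*}
H_L''\ge b_L'+c\,\cM_L-\beta_L,\\
|H_L'|\lesssim E^2,\qquad|H_L-H_{2L}|\lesssim LE^2,\qquad|b_L|\lesssim E^2L^{-2}.
\end{gather*}
Let $\ell_L>0$ satisfy $\ell_{2L}\ge3\ell_L$. Then for every set $Z$ of $N$ points,
\begin{equation}\label{scales}
\int_{Z_{\ell_R}}\cM_R\,dt\lesssim E^2+\sum_L\Big(NE^2\Big(\frac L{\ell_L}+\frac1{L^2}\Big)+\int_{Z_{3\ell_L}}\beta_L\,dt\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_L$ be the mollification at scale $\ell_L$ of the indicator function of $Z_{2\ell_L}$. It takes values in $[0,1]$, equals one on $Z_{\ell_L}$ and is supported in $Z_{3\ell_L}$. Thus
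\[
\chi_L\le\chi_{2L},\qquad\nrm{\chi_L'}_{L^1}\lesssim N,\qquad\nrm{\chi_L''}_{L^1}\lesssim N/\ell_L .
\]
Put $\nu_L=H_L''-b_L'+\beta_L$, so that $\nu_L\ge c\cM_L\ge0$. Integrating by parts and using $\nu_{2L}\ge0$,
\[
\int\chi_L\nu_L\le\int\chi_{2L}\nu_{2L}+\int\Big(\chi_L''(H_L-H_{2L})+\chi_L'(b_L-b_{2L})+\chi_L\beta_L\Big).
\]
The last integral is controlled by the $L$-th term of the sum in \eqref{scales}. We iterate this inequality, starting from $L=R$, until $Z_{2\ell_L}$ is a single interval. At that stage $\nrm{\chi_L'}_{L^1}\le2$, and one integration by parts gives $\int\chi_L\nu_L\le CE^2+\int\chi_L\beta_L$.
\end{proof}

\subsection{Convexity below the threshold}\label{ss:threshold}
\begin{proposition}\label{prop:threshold}
There is a weight $a$, depending only on $\delta$, such that $H_R=\theta_R*\cI_R$ satisfies
\begin{equation}\label{OS1}
H_R''\ge c\,\cM_R-\frac{CE^2}{R^3}\min\Big\{1,\frac{R^2\omega_R}{E^2}\Big\}^{1/4}.
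\end{equation}
The bounds \eqref{Ibounds} also hold for $H_R$.
\end{proposition}
\begin{proof}
The last statement holds for any weight, since $|H_R-\cI_R|\lesssim R\sup|\cI_R'|$.

\pfstep{Step 1: The weight}
Let $\varepsilon>0$ be a small number to be fixed below. Put $\psi(s)=1$ for $0\le s\le1$ and $\psi(s)=\max\{1-\varepsilon\log s,0\}$ for $s\ge1$. Let $a$ be the radial function whose profile satisfies $a''=\psi$ and $a(0)=a'(0)=0$. The eigenvalues of $\nabla^2a$ are $\psi(s)$ and $a'(s)/s$, where $s=|x|$, and
\[
\frac{a'(s)}s-\psi(s)=-\frac1s\int_0^s\tau\psi'(\tau)\,d\tau\in[0,\varepsilon].
\]
Define, by spatial convolution, $\mathsf A=\nabla^2a_R*e$ and $\alpha=R^{-1}\psi(|\cdot|/R)*e$. Then
\begin{equation}\label{Abounds}
\alpha I\le\mathsf A\le\Big(\alpha+\frac{\varepsilon E}R\Big)I,\qquad\alpha\gtrsim Re,\qquad\tr\mathsf A\le C_\varepsilon(R+|\cdot|)^{-1}*e .
\end{equation}
The constant in the second bound is independent of $\varepsilon$.

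\pfstep{Step 2: The local rest frame}
At a given point $z$, let $u_i=\cT^{0i}/e$. By \eqref{DEC}, $|u|<1$. We contract \eqref{avT} with the covectors $dx^i-u_i\,dt$ and $dx^j-u_j\,dt$, keeping $u$ frozen inside the averages. This gives
\[
\cT^{ij}-eu_iu_j=\av{\Re(X^u_i\overline{X^u_j})}-(\delta_{ij}-u_iu_j)w\qquad\text{at }z .
\]
After symmetrizing in $x$ and $y$, formula \eqref{virial} becomes
\begin{align*}
\cI_R''={}&\int\mathsf A_{ij}(\cT^{ij}-eu_iu_j)\,dx\\
&+\frac12\iint\rd_i\rd_ja_R(x-y)\,e(x)e(y)\big(u(x)-u(y)\big)_i\big(u(x)-u(y)\big)_j\,dx\,dy .
\end{align*}
The last term is non-negative. Since $0\le\mathsf A_{ij}(\delta_{ij}-u_iu_j)\le\tr\mathsf A$, we see from \eqref{hypV} and \eqref{Abounds} that the first integrand is at least
\[
\alpha\Big(\av{|X^u|^2}-\frac\lambda2\av{\rho^2}\Big)-\frac{\varepsilon\lambda E}{2R}\av{\rho^2}-CR^{-2}r\tr\mathsf A .
\]
By the averaged form of \eqref{WGN}, the expression in parentheses is at least $\frac\delta2\sfp-CR^{-2}r$. As $2\lambda E\le M_*$, we arrive at
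\begin{equation}\label{step2}
\cI_R''\ge c\,\cM_R-C\varepsilon\frac{\omega_R}R-\frac C{R^2}\int r\tr\mathsf A\,dx,
\end{equation}
with $c$ and $C$ independent of $\varepsilon$.

\pfstep{Step 3: The errors}
Write $\beta=E^2R^{-3}\min\{1,R^2\omega_R/E^2\}^{1/4}$. By \eqref{Abounds},
\[
\nrm{\tr\mathsf A}_\infty\le C_\varepsilon E/R,\qquad\nrm{\tr\mathsf A}_4\le C_\varepsilon ER^{-1/2}.
\]
We also have $\nrm r_1\lesssim E$ and $\nrm r_{4/3}\le\nrm r_1^{1/2}\nrm r_2^{1/2}\lesssim E^{1/2}\omega_R^{1/4}$. So the last term in \eqref{step2} is bounded in size by $C_\varepsilon\beta$.

Now convolve \eqref{step2} with $\theta_R$. We have $\theta_R*\omega_R\lesssim\omega_R$ by \eqref{kernel}, and hence $\theta_R*\beta\lesssim\beta$ by Jensen's inequality. Thus
\[
H_R''\ge c\,\theta_R*\cM_R-C\varepsilon\,\omega_R/R-C_\varepsilon\beta .
\]
By \eqref{omega},
\[
\omega_R/R\lesssim\theta_R*\cM_R+\min\{\omega_R/R,\,E^2R^{-3}\}\le\theta_R*\cM_R+\beta .
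\]
We fix $\varepsilon$ small enough to absorb the first term on the right. Since $\theta_R*\cM_R\gtrsim\cM_R$, this proves \eqref{OS1}.
\end{proof}

\subsection{Improved convexity for defocusing potentials}\label{ss:improved}
In this subsection $V$ has non-negative coefficients and $\lambda=0$. Constants may depend on $\deg V$, and we enlarge $R_0$ so that $|\Box r|\le r$. Note that $V\le G\le sV'\lesssim V$. We take $a(x)=|x|$.

\begin{proposition}\label{prop:improved}
There is a function $b_R(t)$ with $|b_R|\lesssim E^2R^{-2}$ such that
\[
\cI_R''\ge b_R'+c\,\cM_R-CE^2R^{-5}.
\]
\end{proposition}

We describe the non-negative tensor $\av{S^{\mu\nu}}$ in fluid variables. Let $\sigma=\av{S^{00}}$. Averaging \eqref{boxrho} gives
\begin{equation}\label{trace}
\sigma=\av{S^{ii}}+r+\av{\rho V'}-\tfrac12\Box r>0 .
\end{equation}
Define
\[
v^i=\frac{\av{S^{0i}}}\sigma,\qquad\sfP^{ij}=\av{S^{ij}}-\sigma v^iv^j,\qquad\kappa=1-|v|^2,\qquad\sfq=\tr\sfP+\av V .
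\]
We also need the tensor
\[
\Xi^{ij}:=\delta^{ij}e-\cT^{ij}=\big\langle\delta^{ij}(S^{ll}+\rho+V)-S^{ij}\big\rangle ,
\]
which is the average of a non-negative matrix.

\begin{lemma}\label{lem:fluid}
We have $\sfP\ge0$, $\tr\sfP=\sfp$ and $0<\kappa\le1$. Furthermore,
\begin{gather}
\sigma\kappa\sim\sfq+r,\qquad e\sim\tr\Xi\sim\sigma,\label{f1}\\
|\rd\sfP|+|\rd\sfq|\lesssim\frac\sfq R,\qquad|\rd\kappa|\lesssim\frac\kappa R,\qquad R|\rd v|+R^2|\rd^2v|\lesssim\Big(\frac\sfq\sigma\Big)^{1/2},\label{f2}\\
\int K_R(x-y)\,\sigma(t,y)\,|v(t,y)-v(t,x)|^2dy\lesssim\sfq(t,x).\label{f3}
\end{gather}
In particular $\sigma$, $\sfq$ and $\kappa$ change by a bounded factor over a distance $O(R)$.
\end{lemma}
\begin{proof}
For a constant $u\in\R^2$,
\begin{equation}\label{frozen}
\begin{aligned}
\av{\Re(X^u_i\overline{X^u_j})}&=\sfP^{ij}+\sigma(v-u)^i(v-u)^j,\\
\av{\Re(\D_t\phi\,\overline{X^u_i})}&=-\sigma(v-u)^i .
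\end{aligned}
\end{equation}
Taking $u=v(z)$ shows that $\sfP(z)\ge0$. By \eqref{trace},
\begin{equation}\label{sk}
\sigma\kappa=\tr\sfP+r+\av{\rho V'}-\tfrac12\Box r .
\end{equation}
This and \eqref{trace} give \eqref{f1} and $|v|<1$. Then $\sfp=\tr\sfP$ follows from \eqref{frozen}.

Next, fix $z$ and let $u=v(z)$. Differentiating the first identity in \eqref{frozen} once at $z$ gives the bound for $\rd\sfP$, and hence the one for $\rd\sfq$. The bound for $\rd\kappa$ follows from \eqref{sk}. By Cauchy-Schwarz, the $n$-th derivatives at $z$ of the left side of the second identity in \eqref{frozen} are $O(R^{-n}(\sigma\sfp)^{1/2})$. This gives the bounds for $v$.

Finally, let $u=v(t,x)$. Then $\sigma|v-u|^2\le\av{|X^u|^2}$ everywhere. Convolving with $K_R$ and using $K_R*K_R\lesssim K_R$, we obtain \eqref{f3}.
\end{proof}

Write
\[
a_{ij}(x)=\rd_i\rd_j|x|=\frac1{|x|}\Big(\delta_{ij}-\frac{x_ix_j}{|x|^2}\Big),\qquad\cL\Xi=a_{ij}*\Xi^{ij}.
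\]
With the convention $\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi\,dx$, we have $\widehat{a_{ij}}=2\pi\xi_i\xi_j|\xi|^{-3}$. The quantity in the next lemma is trivially $O(E^2R^{-3})$. The point is that its main part is a square.

\begin{lemma}\label{lem:square}
Let $h=(\sigma\sfq)^{1/2}+R^{-2}\sigma$. At each time,
\[
\mathcal N:=\int\rd^\mu r\;\cL\rd_\mu\Xi\,dx\ \ge\ -CR^{-2}E\nrm h_2 .
\]
\end{lemma}
\begin{proof}
Note that $h\lesssim\sigma$, so $\nrm h_1\lesssim E$.

\pfstep{Step 1: Elimination of time derivatives}
Put $\gamma^{ij}=\delta^{ij}-v^iv^j$. By \eqref{sk} and \eqref{avT},
\begin{gather*}
r-\sigma\kappa=\tfrac12\Box r-\tr\sfP-\av{\rho V'},\qquad\Xi^{ij}-\sigma\gamma^{ij}=2w\delta^{ij}-\sfP^{ij},\\
\rd_t\sigma+\rd_l(\sigma v^l)=-\rd_tw .
\end{gather*}
By \eqref{f2}, the first derivatives of $w$, $r-\sigma\kappa$ and $\Xi-\sigma\gamma$ are $O(h/R)$, and so is $\sigma\rd v$. Therefore
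\begin{align*}
\rd_lr&=\rd_l(\sigma\kappa)+O(h/R),&\rd_tr&=-\rd_l(\sigma\kappa v^l)+O(h/R),\\
\rd_l\Xi&=\rd_l(\sigma\gamma)+O(h/R),&\rd_t\Xi&=-\rd_m(\sigma\gamma v^m)+O(h/R).
\end{align*}
We substitute these into $\mathcal N$. The operators $\varphi\mapsto a_{ij}*\rd_l\varphi$ are bounded on $L^2_x$. So the terms containing one remainder are bounded by
\[
CR^{-1}\nrm h_2\nrm\sigma_2\lesssim R^{-2}E\nrm h_2 .
\]
By Hardy-Littlewood-Sobolev, the terms containing two remainders are bounded by
\[
CR^{-2}\nrm h_{4/3}^2\le CR^{-2}\nrm h_1\nrm h_2\lesssim R^{-2}E\nrm h_2 .
\]

In the rest of the proof a tilde denotes evaluation at $y$, and all other functions are evaluated at $x$. For a tensor $\Psi(x,y)$ define
\[
\cB[\Psi]=-\iint a_{ij}(x-y)\,\rd_{y^l}\rd_{y^m}\big(\sigma\tilde\sigma\,\Psi^{ijlm}\big)\,dx\,dy .
\]
We have shown that $\mathcal N=\cB[\Psi_0]+O(R^{-2}E\nrm h_2)$, where
\[
\Psi_0^{ijlm}=\kappa\,(\delta^{lm}-v^l\tilde v^m)\,\tilde\gamma^{ij}.
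\]

\pfstep{Step 2: A square}
Let $\Psi_1^{ijlm}=\sqrt{\kappa\tilde\kappa}\,\gamma^{lm}\tilde\gamma^{ij}$ and $\Gamma^{ij}=\sigma\sqrt\kappa\,\gamma^{ij}$. By \eqref{f1} and \eqref{f2}, $\Gamma$ and its spatial derivatives up to order two are $O(\sigma)$. Plancherel's theorem gives
\[
\cB[\Psi_1]=\frac1{2\pi}\int|\xi|^{-3}\big|\xi_i\xi_j\widehat{\Gamma^{ij}}(\xi)\big|^2d\xi\ge0 .
\]

\pfstep{Step 3: The difference}
It remains to estimate $\cB[\Psi]$ for
\[
\Psi^{ijlm}:=(\Psi_0-\Psi_1)^{ijlm}=\kappa\,v^l(v-\tilde v)^m\tilde\gamma^{ij}+\big(\kappa-\sqrt{\kappa\tilde\kappa}\big)\gamma^{lm}\tilde\gamma^{ij}.
\]
Since $|\kappa-\sqrt{\kappa\tilde\kappa}|\le|\kappa-\tilde\kappa|$, we have $|\Psi|\lesssim|v-\tilde v|$ for all $x,y$. If $|x-y|\le2R$, then $\kappa\sim\tilde\kappa$, and the bound $|\nabla\kappa|\lesssim\kappa/R$ gives
\[
\sqrt\kappa\,\big|\nabla\sqrt{\tilde\kappa}\big|\lesssim|\nabla\tilde\kappa|,\qquad\sqrt\kappa\,\big|\nabla^2\sqrt{\tilde\kappa}\big|\lesssim|\nabla^2\tilde\kappa|+R^{-1}|\nabla\tilde\kappa| .
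\]
Using $\kappa=1-|v|^2$ and the bounds for $v$ in \eqref{f2}, we deduce that
\[
|\nabla_y^n\Psi|\lesssim R^{-n}(\sfq/\sigma)^{1/2}\qquad\text{for }n=0,1,2\text{ and }|x-y|\le2R .
\]
Split $a_{ij}$ smoothly into a part supported in $\{|x|\le2R\}$ and a part supported in $\{|x|\ge R\}$. The first contributes at most
\[
C\int\Big(\int_{|x-y|\le2R}\frac{dy}{|x-y|}\Big)R^{-2}\sigma h\,dx\lesssim R^{-1}\nrm\sigma_2\nrm h_2\lesssim R^{-2}E\nrm h_2 .
\]
In the second we move both derivatives onto the kernel. By Cauchy-Schwarz, its contribution is at most
\[
C\iint_{|x-y|\ge R}\frac{\sigma\tilde\sigma|v-\tilde v|}{|x-y|^3}\lesssim\frac ER\Big(\iint_{|x-y|\ge R}\frac{\sigma\tilde\sigma|v-\tilde v|^2}{|x-y|^4}\Big)^{1/2}.
\]
In this region $|x-y|^{-4}\lesssim R^{-2}K_R(x-y)$. By \eqref{f3}, the right side is $\lesssim R^{-2}E\nrm h_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improved}]
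By \eqref{avT}, $e=\sigma+w$, $\cT^{0i}=\sigma v^i$ and $\cT^{ij}=\av{S^{ij}}-\delta^{ij}w$. Hence
\[
\cT^{ij}(x)e(y)=\av{S^{ij}}(x)\sigma(y)+\av{S^{ij}}(x)w(y)-\delta^{ij}w(x)e(y).
\]
Insert this into \eqref{virial}, exchange $x$ and $y$ in the middle term, and use $\av{S^{ij}}-\delta^{ij}e=\delta^{ij}w-\Xi^{ij}$. With tildes as above, we obtain
\begin{align*}
\cI_R''={}&\int\sfP^{ij}(a_{ij}*\sigma)\,dx+\frac12\iint a_{ij}(x-y)\,\sigma\tilde\sigma(v-\tilde v)^i(v-\tilde v)^j\,dx\,dy\\
&+\int w\,(|x|^{-1}*w)\,dx-\int w\,\cL\Xi\,dx .
\end{align*}
The second and third terms are non-negative. The last equals
\[
\frac12\int\av G\,\cL\Xi\,dx+b_R'+\frac14\mathcal N,\qquad b_R:=\frac14\int\rd_tr\,\cL\Xi\,dx ,
\]
and $|b_R|\lesssim\nrm{\rd_tr}_1\nrm{\cL\Xi}_\infty\lesssim E^2R^{-2}$.

The matrix $(a_{ij})$ is non-negative and $\int_{|x|\le R}a_{ij}=\pi R\,\delta_{ij}$. For $|x-y|\le R$ we have $\sigma(y)\gtrsim\sigma(x)$, and $\Xi(y)\gtrsim\Xi(x)\ge0$ as matrices. Therefore
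\[
\sfP^{ij}(a_{ij}*\sigma)\gtrsim R\sigma\tr\sfP,\qquad\cL\Xi\gtrsim R\tr\Xi\gtrsim R\sigma .
\]
Put $\mathcal Y=R\int\sigma\sfq\,dx$. Since $G\ge V$, Lemma \ref{lem:square} now gives
\[
\cI_R''\ge b_R'+c\,\mathcal Y-CR^{-2}E\big((\mathcal Y/R)^{1/2}+R^{-3}E\big)\ge b_R'+\frac c2\mathcal Y-C'E^2R^{-5}.
\]
Finally, $\mathcal Y\gtrsim\cM_R$ by Lemma \ref{lem:fluid}.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}
Theorem \ref{thm:decay} will follow from the next proposition, which says that a solution cannot concentrate at many well separated times.

\begin{proposition}\label{prop:count}
For every $\varepsilon>0$ there is an integer $N=N(\varepsilon,\delta)$ with the following property. Consider a regular solution satisfying \eqref{hypV}, \eqref{hypdata} and $2\lambda E\le(1-\delta)M_*$. If $Z\subset\R$ consists of $N$ points at mutual distances greater than $2N$, then
\[
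\frac1N\sum_{t\in Z}\nrm{\phi(t)}_4^4\le\varepsilon E^2 .
\]
\end{proposition}
\begin{proof}
Write $\mathfrak n(t)=E^{-2}\nrm{\phi(t)}_4^4$, so that $\mathfrak n\lesssim1$. By Proposition \ref{prop:threshold}, Lemma \ref{lem:scales} applies with $b_L=0$ and
\[
\beta_L=CE^2L^{-3}\min\{1,L^2\,\theta_L*\mathfrak n\}^{1/4}.
\]
Let $\Lambda\ge\max\{R_0,10\}$ be an integer; the constants below do not depend on it. Set
\[
n=\Lambda^7,\qquad R_k=\Lambda^{30+4k}\quad(1\le k\le n+1),\qquad N=R_{n+1}.
\]

\pfstep{Step 1: A crude bound}
Apply Lemma \ref{lem:scales} with $R=N$ and $\ell_L=L^2$, using only $\beta_L\lesssim E^2L^{-3}$. This gives $\int_{Z_{N^2}}\cM_N\lesssim E^2$. Next integrate \eqref{L4}, with $R=N$, over $t_0\in Z_{N^2}$. For each $t\in Z_{N^2}$, the set of $t_0\in Z_{N^2}$ with $|t-t_0|\le N$ has measure at least $N$. Since $|Z_{N^2}|\le2N^3$, we obtain
\[
\int_{Z_{N^2}}\mathfrak n\,dt\lesssim N .
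\]

\pfstep{Step 2: Choice of a scale}
The sets $\Omega_k=Z_{\Lambda^6R_k^2}\setminus Z_{R_k^2/\Lambda}$, $1\le k\le n$, are disjoint subsets of $Z_{N^2}$. So there is $k$ with
\begin{equation}\label{pigeon}
\int_{\Omega_k}\mathfrak n\,dt\lesssim N\Lambda^{-7}.
\end{equation}
We fix $R=R_k$ and now take $\ell_L=\Lambda L^2$.

\pfstep{Step 3: The errors are small}
We claim that for all $L\ge R$,
\begin{equation}\label{claim}
\int_{Z_{3\Lambda L^2}}\beta_L\,dt\lesssim\frac{NE^2}L\cdot\begin{cases}\Lambda^{-1},&L<\Lambda^2R,\\\Lambda,&L\ge\Lambda^2R.\end{cases}
\end{equation}
The second case follows from $\beta_L\lesssim E^2L^{-3}$. In the first case, the same bound handles the integral over $Z_{2R^2/\Lambda}$. The remaining set $B=Z_{3\Lambda L^2}\setminus Z_{2R^2/\Lambda}$ has measure at most $6N\Lambda L^2$, and its distance from the complement of $\Omega_k$ is at least $R^2/\Lambda$. By \eqref{pigeon} and the decay of $\theta$,
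\[
\int_B\theta_L*\mathfrak n\,dt\lesssim N\Lambda^{-7}+|B|\Big(\frac{\Lambda L}{R^2}\Big)^3\lesssim N\Lambda^{-7}+\frac{N\Lambda^{14}}R\lesssim N\Lambda^{-7}.
\]
Since $s^{1/4}\le\Lambda^{-2}+\Lambda^6s$ for $s\ge0$, it follows that
\[
\int_B\beta_L\,dt\lesssim\frac{E^2}{L^3}\big(\Lambda^{-2}|B|+\Lambda^6L^2N\Lambda^{-7}\big)\lesssim\frac{NE^2}{\Lambda L}.
\]
This proves \eqref{claim}.

\pfstep{Step 4: Conclusion}
Inserting \eqref{claim} into \eqref{scales} and summing over $L$, we get
\[
\int_{Z_{\Lambda R^2}}\cM_R\,dt\lesssim E^2\Big(1+\frac N{\Lambda R}\Big).
\]
The intervals $[t-R,t+R]$ with $t\in Z$ are disjoint subsets of $Z_{\Lambda R^2}$, and on each of them $\cM_R\sim\cM_R(t)$. By \eqref{L4},
\[
\sum_{t\in Z}\mathfrak n(t)\lesssim R+\frac N\Lambda+\frac NR\lesssim\frac N\Lambda .
\]
It remains to choose $\Lambda$ large in terms of $\varepsilon$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
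Global existence was shown in \S\ref{ss:regular}. By approximation, with $\delta/2$ in place of $\delta$, Proposition \ref{prop:count} extends to finite energy solutions. So the set $\{t:\nrm{\phi(t)}_4^4>\varepsilon E^2\}$ does not contain $N$ points at mutual distances greater than $2N$. It is therefore covered by $4N^2$ unit intervals.

In particular this set is bounded for each $\varepsilon$, which means that $\nrm{\phi(t)}_4\to0$. Interpolation with \eqref{energy} gives $\nrm{\phi(t)}_p\to0$ for $2<p<\infty$. The decay of $A$ follows from \eqref{HLS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By approximation, it suffices to prove \eqref{master} for regular solutions. For $R\le R_0$ it follows from \eqref{energy}. For $R\ge R_0$, let $Z$ be the set of midpoints of the $I_n$. By Proposition \ref{prop:improved}, we may apply Lemma \ref{lem:scales} with $H_L=\cI_L$, $\beta_L=CE^2L^{-5}$ and $\ell_L=L^3$. The $L$-th term of the sum in \eqref{scales} is then $O(NE^2L^{-2})$, so
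\[
\sum_n\int_{I_n}\cM_R\,dt\le\int_{Z_{R^3}}\cM_R\,dt\lesssim E^2\Big(1+\frac N{R^2}\Big).
\]
Averaging \eqref{L4} over $t_0\in I_n$ bounds the $n$-th term of \eqref{master} by $CR\int_{I_n}\cM_R+CE^2/R$. This proves \eqref{master}.

For $|I|\ge1$, estimate \eqref{third} follows by covering $I$ with $N\le2|I|/R$ intervals of length $R=|I|^{1/3}$. For $|I|\le1$ it follows from \eqref{energy}.

To prove \eqref{Lq}, let $C$ be the constant in \eqref{master}, enlarged so that $\nrm{\phi(t)}_4^4\le CE^2$ for all $t$. Given $\tau>0$ with $\tau^4\le CE^2$, set $R=2CE^2\tau^{-4}$. Let $I_1,\dots,I_N$ be any finitely many of the intervals $[kR,(k+1)R)$, $k\in\mathbb Z$, that meet $\{t:\nrm{\phi(t)}_4>\tau\}$. By \eqref{master},
\[
N\tau^4+\sum_n\int_{I_n}\nrm{\phi(t)}_4^4\,dt\le CE^2R+\tfrac12N\tau^4 .
\]
Thus the sum of the integrals is at most $CE^2R$, independently of $N$. By Chebyshev's inequality,
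\[
|\{t:\nrm{\phi(t)}_4>\tau\}|\le2C^2E^4\tau^{-8}.
\]
Integrating against $\tau^{q-1}d\tau$ gives the bound for $\phi$. The bound for $A$ follows from \eqref{HLS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Here constants may depend on the solution. In the Coulomb gauge, with $\pi=\D_t\phi$,
\begin{align*}
\rd_t\phi-\pi&=iA_0\phi,\\
\rd_t\pi-(\Delta-1)\phi&=iA_0\pi-2iA_j\rd_j\phi-A_jA_j\phi-V'(\rho)\phi .
\end{align*}
Recall that $\Phi$ is bounded in $H^1_x\times L^2_x$, and note that $\nrm{\nabla A_0}_2\lesssim\nrm F_2\lesssim\nrm\phi_\infty$. The $H^1_x\times L^2_x$ norm of the right side is therefore bounded by a constant times
\[
\nrm A_\infty+\nrm A_\infty^2+\nrm\phi_\infty^2+\nrm{V'(\rho)\phi}_2 .
\]
The last term tends to zero by \eqref{decay}. Let all space-time norms below be taken over $[t,t+1]\times\R^2$. By Duhamel's formula, it suffices to show that $\nrm\phi_{L^4_tL^\infty_x}+\nrm A_{L^2_tL^\infty_x}\to0$.

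For $k\ge0$ and uniformly in $t$, we have
\[
\nrm{P_{>k}\phi}_{L^4_tL^\infty_x}\lesssim2^{-k/4},\qquad\nrm\phi_{L^4_tL^\infty_x}\lesssim1,\qquad\nrm{P_{\le k}\D\phi}_{L^4_tL^\infty_x}\lesssim2^{3k/4}.
\]
These follow from \eqref{Str} and Bernstein's inequality, together with $\nrm{A_j\phi}_4\lesssim1$ for the spatial components of $\D\phi$. Splitting the undifferentiated factor in $J$ as $P_{\le k}\phi+P_{>k}\phi$, we get
\begin{align*}
\nrm{P_kJ}_{L^2_tL^\infty_x}&\lesssim\nrm\phi_{L^4_tL^\infty_x}\nrm{P_{\le k+10}\D\phi}_{L^4_tL^\infty_x}+2^k\nrm{P_{>k}\phi}_{L^4_tL^\infty_x}\nrm{\D\phi}_{L^\infty_tL^2_x}\\
&\lesssim2^{3k/4}.
\end{align*}
Hence $\nrm{P_{>k}A}_{L^2_tL^\infty_x}\lesssim2^{-k/4}$. Using Bernstein's inequality for the low frequencies,
\[
\nrm\phi_{L^4_tL^\infty_x}+\nrm A_{L^2_tL^\infty_x}\lesssim2^{k/2}\big(\nrm\phi_{L^\infty_tL^4_x}+\nrm A_{L^\infty_tL^4_x}\big)+2^{-k/4}.
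\]
We conclude by \eqref{decay}, letting first $t\to\pm\infty$ and then $k\to\infty$.
\end{proof}

\end{document}
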